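\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\begin{document}
\addtocounter{section}{-1}

\title[Intersection Numbers from One Divisor Relation]
{Tautological Intersection Numbers in Genus $0$ from One Divisor Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a convex projective manifold. Kabanov and Kimura proved that the
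Gromov--Witten invariants of $V$ determine all intersection numbers of $\psi$,
$\kappa$ and evaluation classes on $\M_{0,n}(V,\beta)$, and that these classes
define families of cohomological field theories. We give a short proof. One
relation between divisors, available for any positive number of marked points,
reduces the intersection numbers to Gromov--Witten invariants by induction on
a single integer. The reduction needs no puncture, dilaton or divisor equation
and no conversion between $\kappa$ and $\psi$ classes. The same relation gives
the topological recursion relations.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The space of stable maps $\M_{0,n}(V,\beta)$ compactifies the family of
$n$-pointed rational curves of class $\beta$ in a complex projective manifold
$V$. It is smooth when $V$ is convex, as we assume throughout. Integrating
classes pulled back from $V$ at the marked points produces the Gromov--Witten
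invariants. They make $H^\bullet(V)$ a genus zero cohomological field theory
(CohFT), that is, a formal Frobenius manifold \cite{KM1,Ma}.

The universal curve supplies further classes. These are the cotangent classes
$\psi_i$ and the classes $\kappa_a(\gamma)$, $\gamma\in H^\bullet(V)$, which
Kabanov and Kimura \cite{KK1} defined on the model of \cite{AC}. The main
result of \cite{KK1} has two parts. First, the Gromov--Witten invariants
determine every intersection number of these classes. Second, twisting by
these classes deforms quantum cohomology to a family of CohFTs.

The usual proofs of the first part rest on the topological recursion
relations, which go back to Witten \cite{W}. These relations require two spare
marked points, and they lead to spaces on which such points are missing. So
they must be supplemented. In \cite{KK1} one proves analogues of the puncture
and dilaton equations, uses them to eliminate the $\psi$ classes, and then runs
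a double induction with a separate argument for fewer than two marked points.
The shortest alternative known to us eliminates the $\kappa$ classes instead,
as suggested in \cite{KK1} and made explicit in \cite{KK2}, following
\cite{MZ}. It then applies the algorithm of Kontsevich and Manin \cite{KM2},
which handles the spaces with two, one and no marked points in turn through
the divisor equation for descendants.

In this paper we let an ample class $L$ on $V$ stand in for the two spare
points. If $d=\int_\beta L\neq 0$, then
\begin{equation}
\label{basic}
d^2\,\psi_i=\kappa_{-1}(L^2)-2d\,\ev_i^*L+\sum_\Gamma d_\Gamma^2\,D_\Gamma .
\end{equation}
Here $D_\Gamma$ runs over the boundary divisors, and $d_\Gamma$ is the degree
of $L$ on the side of the node away from the $i^{\text{th}}$ point. This
relation and its push forward lower the index of any $\psi$ or $\kappa$ class,
whatever the number of marked points. The first part of the result then follows
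by one induction (Thm.~\ref{main}), in which neither kind of class is traded
for the other. The behavior of $\psi_i$ under forgetting a point, which
underlies the puncture, dilaton and divisor equations, plays no role.

Relation \eqref{basic} is not new. Pandharipande \cite[Lem.~2.2.2]{Pa} proved
it for projective spaces with test curves and used it to compute top
intersections of divisors. Lee and Pandharipande \cite{LP} based a different
reconstruction theorem on related formulas. De Jong and Starr \cite{dJS}
obtained such relations for general targets from line bundles of relative
degree zero, and our proof of Prop.~\ref{key} is an elementary form of their
method. Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite[Sec.~2]{MM} pushed
\eqref{basic} forward to a formula for $\kappa_0(\gamma)$, and they found
generators for the tautological rings in terms of boundary classes and
$\kappa_{-1}$ classes. Our contribution is the observation that this one
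relation, written so as to cover $d=0$ as well, suffices for the whole
reduction. For the second part (Thm.~\ref{cohft}) we keep the idea of
\cite{KK1} that $\kappa$ classes are additive under gluing. We use it only for
a single node, and we obtain the $\kappa$ and $\psi$ families together, without
passing through the WDVV equations.

Section~\ref{moduli} lists the standard facts on which we rely. In
Section~\ref{taut} we prove the restriction property of the tautological
classes and the divisor relation. Section~\ref{cft} constructs the CohFTs. In
Section~\ref{rec} we carry out the reduction to Gromov--Witten invariants. We
then derive the differential equations of \cite{KK1}, although the two theorems
no longer depend on them, and we close with an example.

\section{Stable Maps and Boundary Divisors}
\label{moduli}

In this section we fix notation and state what we take from the foundations of
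the subject \cite{BM,FP}.

Convexity means that $H^1(\CP^1,f^*T_V)=0$ for every $f:\CP^1\to V$. For a
finite set $N$ and an effective class $\beta$, let $\M_N(\beta)$ be the stack
of genus zero stable maps to $V$ of class $\beta$ with marked points $x_i$,
$i\in N$. It is empty if $\beta=0$ and $|N|<3$. We write $\M_n(\beta)$ when
$N=[n]=\{1,\dots,n\}$. The labels $0$ and $\bullet$ are reserved for additional
points, and $N0$ means $N\sqcup\{0\}$. The \emph{Gromov--Witten invariants} are
the numbers $\int_{\M_N(\beta)}\prod_i\ev_i^*\gamma_i$, where $\ev_i$ is
evaluation at $x_i$ and $\gamma_i\in H^\bullet(V)$.

The Deligne--Mumford stack $\M_N(\beta)$ is smooth and proper. Its universal
curve is the forgetful morphism $\pi:\M_{N0}(\beta)\to\M_N(\beta)$, with
universal map $\ev_0$ and disjoint sections $\sigma_i$. We also write
$\sigma_i$ for the divisor class of a section. Near a node the universal curve
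has the equation $xy=\epsilon$, and the functions $\epsilon$ belonging to the
different nodes of a fiber are part of a local coordinate system on
$\M_N(\beta)$. In particular, the curves with $k$ nodes have codimension $k$.

\begin{df}
A \emph{splitting} $\Gamma=(I,\beta'\,|\,J,\beta'')$ of $(N,\beta)$ consists of
ordered decompositions $N=I\sqcup J$ and $\beta=\beta'+\beta''$ such that
$\M':=\M_{I\bullet}(\beta')$ and $\M'':=\M_{J\bullet}(\beta'')$ are nonempty.
Put $\M_\Gamma:=\M'\times_V\M''$, using evaluation at $\bullet$, and let
\[
\M'\times\M''\ \xleftarrow{\ j\ }\ \M_\Gamma\ \xrightarrow{\ \rho\ }\
\M_N(\beta)
\]
be the inclusion and the gluing morphism. For a class $A$ on $\M'$ put
$[A]_\Gamma:=\rho_*j^*(A\otimes1)$, and put $D_\Gamma:=[1]_\Gamma$.
\end{df}

There are finitely many splittings. The evaluation morphisms are smooth, and so
is $\M_\Gamma$. A general point of $\M_\Gamma$ is a curve with one node. If
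$N\neq\emptyset$, then $\rho$ is an embedding over the locus of curves with one
node, so $D_\Gamma$ is the class of a reduced divisor.

Each splitting $\Gamma$ gives a splitting
$\Gamma^0:=(I0,\beta'\,|\,J,\beta'')$ of $(N0,\beta)$. The morphism
$\pi_\Gamma:\M_{\Gamma^0}\to\M_\Gamma$ is the pull back of the universal curve
of $\M'$. The only other splittings of $(N0,\beta)$ with $0$ on the first side
are $(\{i,0\},0\,|\,N\setminus\{i\},\beta)$ for $i\in N$, and their gluing
morphisms are the sections $\sigma_i$.

We use the following form of \emph{base change} \cite[Chs.~6--8, 19]{Fu},
\cite{Vi}. Let $p:X\to Z$ and $g:Y\to Z$ be morphisms of smooth, proper
Deligne--Mumford stacks such that $X\times_ZY$ is generically reduced and has
the expected dimension. Let $W$ be smooth and proper, and let
$(\tilde g,\tilde p):W\to X\times_ZY$ restrict to an isomorphism of dense open
substacks. Then $g^*p_*=\tilde p_*\tilde g^*$ in cohomology. The condition on
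$X\times_ZY$ always holds when $p$ is a family of nodal curves.

\begin{nota}
Fix a homogeneous basis $\{e_\mu\}$ of $H^\bullet(V)=H^\bullet(V,\nc)$. Let
$\{e^\mu\}$ be the dual basis for the Poincar\'e pairing $\eta$, so that
$\sum_\mu e_\mu\otimes e^\mu$ is the class of the diagonal. We allow
coefficients in a supercommutative ring and write all formulas for even
arguments. To recover the formula for an odd class, with its signs, multiply
that class by an odd variable.
\end{nota}

Since $\M_\Gamma$ is the transverse preimage of the diagonal,
\begin{equation}
\label{diag}
j_*j^*(A\otimes B)=\sum_\mu
(A\,\ev_\bullet^*e_\mu)\otimes(\ev_\bullet^*e^\mu\,B).
\end{equation}

\section{Tautological Classes}
\label{taut}

In this section we restrict the $\psi$ and $\kappa$ classes to the boundary,
and then express each of them through classes of lower index.

\begin{df}
Let $\psi_i:=-\sigma_i^*(\sigma_i)$ be the first Chern class of the cotangent
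line at $x_i$. For $\gamma\in H^\bullet(V)$ put
\[
\psi_i^a(\gamma):=\psi_i^a\,\ev_i^*\gamma\quad(a\ge0),\qquad
\kappa_a(\gamma):=\pi_*\,\psi_0^{a+1}(\gamma)\quad(a\ge-1).
\]
\end{df}

\begin{lm}
\label{restr}
For every splitting $\Gamma$ one has
$\rho^*\psi_i^a(\gamma)=j^*(\psi_i^a(\gamma)\otimes1)$ if $i\in I$, and
symmetrically if $i\in J$. Moreover,
\[
\rho^*\kappa_a(\gamma)=j^*\bigl(\kappa_a(\gamma)\otimes1+
1\otimes\kappa_a(\gamma)\bigr),\qquad
\pi^*\kappa_{-1}(\gamma)=\kappa_{-1}(\gamma).
\]
\end{lm}

\begin{proof}
Gluing changes neither the curve nor the map near $x_i$, which proves the first
claim. Apply that claim to $\Gamma^0$ and use base change along
$\M_\Gamma\to\M'$. This gives
\begin{equation}
\label{half}
\pi_{\Gamma*}\bigl(\psi_0^{a+1}(\gamma)|_{\M_{\Gamma^0}}\bigr)
=j^*(\kappa_a(\gamma)\otimes1).
\end{equation}
The pull back of the universal curve under $\rho$ is the union of
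$\M_{\Gamma^0}$ and its counterpart for the second side, which meet along a
section. By base change, $\rho^*\kappa_a(\gamma)$ is the sum of \eqref{half}
and its counterpart.

Finally, forgetting one or the other of two additional points defines
\begin{equation}
\label{square}
\M_{N00'}(\beta)\longrightarrow
\M_{N0}(\beta)\times_{\M_N(\beta)}\M_{N0'}(\beta).
\end{equation}
This morphism commutes with $\ev_{0'}$, and it is an isomorphism on the dense
open set where the curve is smooth and all points are distinct. Base change
applied to $\ev_{0'}^*\gamma$ gives the last claim.
\end{proof}

Fix an ample divisor class $L$ on $V$. Put $d:=\int_\beta L$ and
$d_\Gamma:=\int_{\beta''}L$. The sections $\sigma_k$ have degree one on the
fibers of $\pi$. If $\beta\ne0$, then $d>0$ and $\ev_0^*L/d$ has degree one as
well. For any of these classes $P$, let $P_\Gamma$ denote its degree on the
second side of a curve in $\M_\Gamma$.

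\begin{prop}
\label{key}
Let $i\in N$, and let $P$ and $Q$ be among these classes of degree one. Then
\[
\psi_i=\pi_*(PQ)-\sigma_i^*P-\sigma_i^*Q+
\sum_{\Gamma:\,i\in I}P_\Gamma\,Q_\Gamma\,D_\Gamma .
\]
\end{prop}

\begin{proof}
We prove this for rational divisor classes. As $\M_N(\beta)$ is smooth, we may
discard the curves with two or more nodes. For each $\Gamma$ with $i\in I$, let
$E_\Gamma$ be the divisor in the universal curve swept out by the second sides.
Put
\[
A:=P-\sigma_i+\sum_{\Gamma:\,i\in I}P_\Gamma\,E_\Gamma .
\]
This class has degree zero on each fiber. A singular fiber $C'\cup C''$, with
$x_i\in C'$, meets exactly one $E_\Gamma$. By the equation $xy=\epsilon$ this
divisor has degree $1$ on $C'$. Its total degree is zero, so it has degree $-1$
on $C''$. Hence $A$ has degree $P_\Gamma-P_\Gamma=0$ on $C''$, and therefore on
$C'$ too.

The fibers are trees of rational curves, so a positive multiple of $A$ is a
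line bundle which is trivial on every fiber. Such a bundle is the pull back of
its direct image. Thus $A=\pi^*c$ for some rational divisor class $c$.
Restrict $A$ to $\sigma_i$, which misses every $E_\Gamma$, to get
\[
c=\sigma_i^*P+\psi_i .
\]
Multiply $A$ by $Q$ and push forward to get
\[
c=\pi_*(PQ)-\sigma_i^*Q+\sum_{\Gamma:\,i\in I}P_\Gamma Q_\Gamma D_\Gamma .
\qedhere
\]
\end{proof}

\begin{crl}
\label{lower}
Let $a\ge0$ and $i\in N$. If $\beta\neq0$, then
\begin{align}
d^2\psi_i^{a+1}(\gamma)&=\kappa_{-1}(L^2)\,\psi_i^a(\gamma)
-2d\,\psi_i^a(L\gamma)
+\sum_{\Gamma:\,i\in I}d_\Gamma^2\,[\psi_i^a(\gamma)]_\Gamma,
\label{psiL}\\
d^2\kappa_a(\gamma)&=\kappa_{-1}(L^2)\,\kappa_{a-1}(\gamma)
-2d\,\kappa_{a-1}(L\gamma)
+\sum_\Gamma d_\Gamma^2\,[\kappa_{a-1}(\gamma)]_\Gamma
\label{kapL}\\
&\qquad+\delta_{a,0}\,d^2\sum_{m\in N}\ev_m^*\gamma,\notag
\end{align}
and \eqref{kapL} holds for $N=\emptyset$ too. For any $\beta$ and distinct
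$k,l\in N$,
\begin{align}
\psi_i^{a+1}(\gamma)&=\sum_{\Gamma:\,i\in I,\ k,l\in J}
[\psi_i^a(\gamma)]_\Gamma\qquad(i\neq k,l),
\label{psiT}\\
\kappa_a(\gamma)&=\sum_{\Gamma:\,k,l\in J}[\kappa_{a-1}(\gamma)]_\Gamma
+\delta_{a,0}\sum_{m\neq k,l}\ev_m^*\gamma .
\label{kapT}
\end{align}
\end{crl}

\begin{proof}
In Prop.~\ref{key} take either $P=Q=\ev_0^*L/d$, which gives \eqref{basic}, or
$P=\sigma_k$ and $Q=\sigma_l$. Multiplying by $\psi_i^a(\gamma)$ yields
\eqref{psiL} and \eqref{psiT}.

Now write these two formulas for the point $0$ on $\M_{N0}(\beta)$ and apply
$\pi_*$. The factor $\kappa_{-1}(L^2)$ is a pull back by Lem.~\ref{restr}. By
\eqref{half}, the term $[\psi_0^a(\gamma)]_{\Gamma^0}$ pushes forward to
$[\kappa_{a-1}(\gamma)]_\Gamma$. For the remaining splittings
$(\{m,0\},0\,|\,N\setminus\{m\},\beta)$ the first factor is
$\M_{0,3}\times V=V$, on which $\psi_0=0$. Their terms therefore push forward
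to $\delta_{a,0}\,\ev_m^*\gamma$. This gives \eqref{kapL} and \eqref{kapT}.
\end{proof}

\section{Cohomological Field Theories}
\label{cft}

In this section we deduce from Lem.~\ref{restr} that the twisted invariants
form families of CohFTs. As in \cite{KK1}, a flat identity is not part of the
definition.

\begin{df}
A \emph{genus zero CohFT} on $(H^\bullet(V),\eta)$ over a ring $R$ is a
sequence of even, $S_n$-equivariant linear maps
$\Omega_n:H^\bullet(V)^{\otimes n}\to H^\bullet(\M_{0,n})\otimes R$, $n\ge3$,
with the following property. For each partition $[n]=S\sqcup T$ with
$|S|,|T|\ge2$, the gluing morphism
$\iota:\M_{0,S\bullet}\times\M_{0,T\bullet}\to\M_{0,n}$ satisfies
\[
\iota^*\Omega_n(\gamma_1,\dots,\gamma_n)=\sum_\mu
\Omega_{|S|+1}\bigl((\gamma_i)_{i\in S},e_\mu\bigr)\otimes
\Omega_{|T|+1}\bigl(e^\mu,(\gamma_i)_{i\in T}\bigr).
\]
\end{df}

\begin{nota}
Let $\nc[[\Lambda]]$ be the ring of formal sums $\sum c_\beta q^\beta$ over
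effective classes. Take variables $\bt=\{t_a^\mu\}_{a\ge0}$ and
$\bs=\{s_a^\mu\}_{a\ge-1}$ with the parity of $e_\mu$, and put
$t_a:=\sum_\mu t_a^\mu e_\mu$ and $s_a:=\sum_\mu s_a^\mu e_\mu$. For
$U\subset N$ define on $\M_N(\beta)$ the classes
\[
K:=\sum_{a\ge-1}\kappa_a(s_a),\qquad
X_U:=e^{K}\prod_{i\in U}\ \sum_{a\ge0}\psi_i^a(t_a).
\]
\end{nota}

By Lem.~\ref{restr},
\begin{equation}
\label{mult}
\rho^*X_U=j^*(X_{U\cap I}\otimes X_{U\cap J}).
\end{equation}

\begin{thm}
\label{cohft}
Let $\st:\M_{n+m}(\beta)\to\M_{0,n}$ forget the map and the points in
$U=\{n+1,\dots,n+m\}$. The classes
\[
\Omega_n(\gamma_1,\dots,\gamma_n):=\sum_{\beta}\sum_{m\ge0}
\frac{q^\beta}{m!}\,
\st_*\bigl(\ev_1^*\gamma_1\cdots\ev_n^*\gamma_n\,X_U\bigr)
\]
form a genus zero CohFT over $\nc[[\Lambda,\bt,\bs]]$. In particular, setting
$\bt=0$, the classes
$\sum_\beta q^\beta\,\st_*(\ev_1^*\gamma_1\cdots\ev_n^*\gamma_n\,e^K)$ form one
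over $\nc[[\Lambda,\bs]]$. If $V$ has no odd cohomology, the latter classes
form a CohFT over $\nc[[\Lambda]]$ for arbitrary complex values of the
$s_a^\mu$.
\end{thm}

\begin{proof}
Equivariance is clear. The preimage under $\st$ of the image of $\iota$
consists of the curves with a node separating $S$ from $T$. It is the union of
the divisors $\rho(\M_\Gamma)$ with $S\subset I$ and $T\subset J$. At a general
point of this union the curve has one node and $\st$ contracts neither
component. The image of $\iota$ is cut out by the smoothing parameter of that
node, which pulls back to a coordinate. So the preimage is a generically
reduced divisor, and $\coprod\M_\Gamma$ maps birationally onto it. Base change,
\eqref{mult} and \eqref{diag} give
\begin{multline*}
\iota^*\st_*\Bigl(X_U\prod_{i\le n}\ev_i^*\gamma_i\Bigr)=
\sum_{\Gamma,\,\mu}
\st_*\Bigl(X_{U\cap I}\prod_{i\in S}\ev_i^*\gamma_i\cdot
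\ev_\bullet^*e_\mu\Bigr)\\
\otimes\ \st_*\Bigl(\ev_\bullet^*e^\mu\cdot
X_{U\cap J}\prod_{i\in T}\ev_i^*\gamma_i\Bigr).
\end{multline*}
Multiply by $q^\beta/m!$ and sum. Since $U$ has $\binom{m}{m'}$ subsets
$U\cap I$ of size $m'$, the result is the required identity.

For the last statement, observe that $\kappa_a(\gamma)=0$ once $a$ exceeds the
dimension of $\M_N(\beta)$. So for any numerical values of the $s_a^\mu$, the
class $K$ is an element of the finite dimensional commutative algebra
$H^{\mathrm{even}}(\M_N(\beta))$. Its exponential converges and satisfies
\eqref{mult}, and the same proof applies.
\end{proof}

\begin{rem}
The generating function of all the intersection numbers is
\[
H(\bt;\bs):=\sum_{\beta,\,n}\frac{q^\beta}{n!}\int_{\M_n(\beta)}X_{[n]} .
\]
The potential $\sum_{n\ge3}\frac1{n!}\int\Omega_n(x,\dots,x)$ is obtained from
$H$ by replacing $t_0$ with $t_0+x$ and dropping the terms of order at most two
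in $x$. Setting $t_0=0$ therefore gives the family of \cite[Sec.~5.1]{KK1},
while $\bt=0$ gives that of \cite[Sec.~4]{KK1}. Quantum cohomology is the
member $\bt=\bs=0$.
\end{rem}

\section{Recursion Relations}
\label{rec}

In this section we integrate the formulas of Cor.~\ref{lower}.

\subsection{Reduction to Gromov--Witten Invariants}

\begin{df}
A \emph{monomial} on $\M_N(\beta)$ is a class
\[
\prod_{i\in N}\psi_i^{a_i}(\gamma_i)\ \prod_{k=1}^r\kappa_{b_k}(\gamma'_k),
\qquad a_i\ge0,\quad b_k\ge-1,
\]
with homogeneous $\gamma_i,\gamma'_k\in H^\bullet(V)$. Its \emph{weight} is
$\sum_ia_i+\sum_k(b_k+1)$.
\end{df}

\begin{thm}
\label{main}
For all $N$ and $\beta$, the integral of a monomial over $\M_N(\beta)$ is an
explicitly computable polynomial, with rational coefficients, in the genus zero
Gromov--Witten invariants of $V$. In particular, these invariants determine
$H(\bt;\bs)$.
\end{thm}

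\begin{proof}
We use induction on the weight $w$. If $w=0$, the factors are the classes
$\ev_i^*\gamma_i$ and $\kappa_{-1}(\gamma'_k)=\pi_*\ev_0^*\gamma'_k$. All of
them are preserved by $\pi^*$, by Lem.~\ref{restr}. Applying the projection
formula $r$ times, we find that the integral is the Gromov--Witten invariant
with arguments $\gamma_i$ and $\gamma'_k$.

If $w>0$, choose a factor of positive weight. If $\beta\neq0$, rewrite it by
\eqref{psiL} or \eqref{kapL}. If $\beta=0$, then $|N|\ge3$, so we can rewrite
it by \eqref{psiT} or \eqref{kapT}. Each term not of the form $[A]_\Gamma$
gives a monomial of weight $w-1$. For a term $[A]_\Gamma$, restrict the other
factors to $\M_\Gamma$ by Lem.~\ref{restr} and apply \eqref{diag}. The integral
becomes a sum of products $\pm\int_{\M'}Y'\int_{\M''}Y''$, where $Y'$ and $Y''$
are monomials whose weights add up to $w-1$. The induction hypothesis applies
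to every one of these monomials.
\end{proof}

\begin{rem}
Invariants with at least three arguments suffice. Indeed $\kappa_{-1}(L)=d$, so
by the case $w=0$ an additional argument $L$ multiplies an invariant by $d$.
\end{rem}

\subsection{Differential Equations}
For $U=\{n+1,\dots,n+m\}$ put
\[
\Bigl\langle\!\Bigl\langle\,\prod_{i=1}^n\tau_{a_i}(\gamma_i)
\prod_k\kappa_{b_k}(\gamma'_k)\Bigr\rangle\!\Bigr\rangle
:=\sum_{\beta,\,m}\frac{q^\beta}{m!}\int_{\M_{n+m}(\beta)}
\prod_{i=1}^n\psi_i^{a_i}(\gamma_i)\prod_k\kappa_{b_k}(\gamma'_k)\,X_U .
\]
These series are the partial derivatives of $H$. The symbol $\tau_a(e_\mu)$
stands for $\partial/\partial t_a^\mu$, and $\kappa_a(e_\mu)$ stands for
$\partial/\partial s_a^\mu$. The topological recursion relations of \cite{KK1}
take the following form.

\begin{prop}
Let $a\ge0$ and $B=\tau_b(\gamma')\,\tau_c(\gamma'')$. Then
\begin{align*}
\lla\tau_{a+1}(\gamma)\,B\rra&=\sum_\mu
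\lla\tau_a(\gamma)\,\tau_0(e_\mu)\rra\,\lla\tau_0(e^\mu)\,B\rra,\\
\lla\kappa_a(\gamma)\,B\rra&=\sum_\mu
\lla\kappa_{a-1}(\gamma)\,\tau_0(e_\mu)\rra\,\lla\tau_0(e^\mu)\,B\rra
+\delta_{a,0}\sum_{p\ge0}\lla\tau_p(\gamma\,t_p)\,B\rra .
\end{align*}
\end{prop}

\begin{proof}
Use \eqref{psiT} and \eqref{kapT}, where $k$ and $l$ are the points that carry
$B$. Evaluate the boundary terms by \eqref{mult} and \eqref{diag}, and sum as
in the proof of Thm.~\ref{cohft}.
\end{proof}

\subsection{Puncture and Dilaton Equations}
Only now do we need the standard comparison $\psi_i=\pi^*\psi_i+\sigma_i$ on
$\M_{N0}(\beta)$ \cite{W}, \cite[Ch.~VI]{Ma}.

\begin{prop}
Define $\gamma_p$ by
$\sum_{p\ge0}\gamma_pz^p=\gamma\exp\bigl(\sum_{b\ge0}s_bz^b\bigr)$. Suppose
that $a\ge1$, or that $a=0$ and $t_b=0$ for all $b\ge1$. Then
\[
\lla\tau_a(\gamma)\rra=\sum_{p\ge0}\lla\kappa_{a+p-1}(\gamma_p)\rra
+\frac{\delta_{a,0}}2\int_V\gamma\,t_0^2\,e^{s_0}.
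\]
\end{prop}

\begin{proof}
By Lem.~\ref{restr}, both $\psi_i$ and $\psi_0$ vanish on $\sigma_i$. Hence
$\psi_i^{b+1}=\pi^*\psi_i^{b+1}+\sigma_i\,\pi^*\psi_i^b$ for $b\ge0$. Apply
this with $i=0'$ on $\M_{N00'}(\beta)$, multiply by $\ev_{0'}^*\gamma$, and
push forward by forgetting $0'$. Base change for \eqref{square} gives
\begin{equation}
\label{pull}
\kappa_b(\gamma)=\pi^*\kappa_b(\gamma)+\psi_0^b(\gamma)\qquad(b\ge0).
\end{equation}
Thus $K=\pi^*K+\sum_{b\ge0}\psi_0^b(s_b)$. Under either hypothesis,
$\psi_0^a\,\psi_i^b(t_b)=\psi_0^a\,\pi^*\psi_i^b(t_b)$ for $i\in N$. Therefore
\[
\pi_*\bigl(\psi_0^a(\gamma)\,X_N\bigr)=\sum_p\kappa_{a+p-1}(\gamma_p)\,X_N .
\]
Integrate and sum. The only space left out, because it admits no forgetful
morphism, is $\M_3(0)=V$. There $K=s_0$ and all $\psi_i$ vanish, which accounts
for the last term.
\end{proof}

\subsection{An Example: $\CP^1$}
Let $V=\CP^1$, let $L$ be the class of a point, and put $\kappa:=\kappa_0(L)$.
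We compute $u_d:=\int_{\M_\emptyset(d)}e^\kappa$. This space has dimension
$2d-2$ and no marked points, so the topological recursion relations do not
apply to it. Since $L^2=0$, formula \eqref{kapL} reads
\[
d^2\kappa=\sum_{d'+d''=d}d'\,(d'')^2\,
D_{(\emptyset,d'|\emptyset,d'')} .
\]
By \eqref{pull}, both $e^\kappa$ and $e^\kappa\,\ev_1^*L$ have integral
$d\,u_d$ over $\M_1(d)$. Multiply the formula by $e^\kappa$, integrate using
\eqref{diag}, and symmetrize in $d'$ and $d''$. The result is
\[
d\,(2d-2)\,u_d=\sum_{d'+d''=d}(d'd'')^2\,u_{d'}\,u_{d''},\qquad u_1=1 .
\]
Hence $u_2=\frac14$, $u_3=\frac16$ and $u_4=\frac16$. With $h_d=(2d-2)!\,u_d$
this is the recursion found in \cite[Sec.~5.3]{KK1}.

\end{document}
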